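\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Br}{\mathcal{T_B}}

\title{On the removal of the projection argument\\ from the quantitative theorem of Bauschke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We observe that a Halpern iteration can be shown to be Cauchy by comparing it with one of its own terms: a late term whose distance to the anchor is almost minimal. This gives a short and self-contained proof of the quantitative version of Bauschke's theorem due to Ferreira, Leu\c{s}tean and Pinto. The proof uses no projection, no variational inequality, no auxiliary sequence of resolvents and no form of compactness. Our rate of metastability never exceeds theirs and, for accuracy $1/(k+1)$, it requires a number of iterations that is quadratic in $k$ instead of quartic. Their quantitative versions of the theorems of Wittmann and Browder follow as well.
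\end{abstract}

\section{Introduction}

Many iterations of nonlinear analysis converge without having a computable rate of convergence. What one can often compute for such a sequence $(u_n)_{n\in\N}$ is a \emph{rate of metastability}. This is a functional $\Phi$ such that, for all $k\in\N$ and all monotone $f:\N\to\N$,
\begin{equation}\label{meta}
\exists N\leq \Phi(k,f)\ \forall i,j\in[N,f(N)]\ \left(\|u_i-u_j\|<\frac1{k+1}\right).
\end{equation}
A sequence with this property is Cauchy, since a failure of the Cauchy property provides $k$ and a monotone $f$ for which no $N$ works.

Ferreira, Leu\c{s}tean and Pinto \cite{FLP} obtained rates of metastability for the strong convergence theorems of Browder \cite{Browder}, Wittmann \cite{Wittmann} and Bauschke \cite{Bauschke}. They replace the weak compactness argument of the classical proofs by a Heine/Borel principle, which is false but can be eliminated by the bounded functional interpretation. Their analysis culminates in a quantitative version of Bauschke's theorem \cite[Theorem 6.10]{FLP}, and this is the result for which we give a simpler proof.

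The iterations in question move, at each step, a little towards a given point $u$, the \emph{anchor}. To prove that such an iteration is Cauchy, one looks for a point $y$ near which it stays. The quantitative proofs known to us obtain $y$ in one of two ways. In the first, $y$ is an approximate projection of $u$ onto the fixed point set. One must then finitize the projection theorem, show that convex combinations of almost fixed points are almost fixed, and derive an approximate variational inequality. This is the route of Kohlenbach \cite{Koh11} for Wittmann's theorem, and of K\"ornlein \cite{Koe16} and \cite{FLP} for Bauschke's. In the second, $y$ is a point of Browder's path of resolvents. One then needs a rate of metastability for that path and estimates that transfer it to the iteration. This route is followed, for a single mapping, by Kohlenbach and Leu\c{s}tean \cite{KL12}, by K\"ornlein \cite{Koe15} and, for a more general scheme, by Dumitru and Leu\c{s}tean \cite{DL26}.

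The observation of this paper is that $y$ can be taken to be \emph{a term of the iteration itself}. It is enough that $y$ be almost fixed and not much farther from $u$ than the terms with which it is compared. A late term $u_m$ for which $\|u_m-u\|$ is close to $\liminf_n\|u_n-u\|$ meets both requirements. Hence neither of the two constructions is needed. The bound also improves. If $b$ bounds the diameter of the domain, our rate iterates a function $12b^2(k+1)^2$ times, whereas that of \cite[Theorem 6.10]{FLP} iterates one $96^2b^4(k+1)^4+b^2$ times. The number of iterations in \cite{KL12} and \cite{DL26} is quartic in $k$ too.

The paper is organized as follows. Section~\ref{sec-direct} explains the argument and proves three elementary lemmas. Section~\ref{sec-bauschke} estimates the asymptotic regularity and proves the main result, Theorem~\ref{main}. Nothing else is used in that proof. In Subsection~\ref{sec-compare} we check that our bound is at most the one in \cite{FLP}. Section~\ref{sec-wb} treats the theorems of Wittmann and Browder and ends with two observations.

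\subsection{Further remarks on earlier work}

Each of our lemmas is a variant of a known one. Inequalities like that of Lemma~\ref{step}, with squared distances to the anchor in place of inner products, are used in CAT(0) spaces by Saejung \cite{Saejung} and in \cite{KL12}, where $y$ is a resolvent point. These are the closest arguments to ours. Lemma~\ref{rec} is a finite form of a lemma of Xu \cite{Xu}; compare \cite[Lemma 5.2]{KL12}. Lemma~\ref{select} is the usual counting argument that replaces a lower limit by an approximate one. Lemma~\ref{asreg} is Bauschke's asymptotic regularity argument, for which rates were computed in \cite{LN14} and \cite[Lemma 6.6]{FLP}.

The strategy also has two precedents. Halpern's proof \cite{Halpern} of Browder's theorem, analyzed in \cite{Koh11}, rests on the monotonicity of the distance to the anchor along the resolvent path. Birkhoff's proof of the linear mean ergodic theorem, analyzed in \cite{KL09}, works with an average of almost minimal norm. What we have not found in the literature is the choice $y=u_m$ for the explicit nonlinear iteration, and the short proof that results from it.

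\medskip

\noindent{\bf Notation:} $\N^*:=\N\setminus\{0\}$ and $[n,m]:=\{i\in\N\mid n\leq i\leq m\}$. \emph{Monotone} means nondecreasing in each argument, and $g^{(j)}$ is the $j$-th iterate of $g$. Results of \cite{FLP} are numbered as in the arXiv version.

\section{A direct approach to a theorem of Bauschke}\label{sec-direct}

Throughout the paper, $X$ is a real inner product space, $C\subseteq X$ is convex, $b\in\N^*$ is an upper bound on the diameter of $C$, and $u\in C$. For $x\in C$ we write
\[
E(x):=\|x-u\|^2,\qquad\text{so that }0\leq E(x)\leq b^2.
\]
Fix $\ell\in\N^*$, nonexpansive mappings $T_0,\ldots,T_{\ell-1}:C\to C$ and a sequence $(\lambda_n)_{n\in\N}$ in $[0,1]$. Put $U_n:=T_{n\bmod\ell}$ and $S_n:=U_{n+\ell}\cdots U_{n+1}$, and define
\begin{equation}\label{iteration}
u_0:=u,\qquad u_n:=\lambda_nu+(1-\lambda_n)U_n(u_{n-1})\quad(n\geq1).
\end{equation}
The classical result is the following \cite{Bauschke}. The case $\ell=1$ is Wittmann's theorem.

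\begin{theorem}[Bauschke]\label{classical}
Suppose that $X$ is complete, that $C$ is closed, and that $F:=\bigcap_{i<\ell}Fix(T_i)$ equals $Fix(S_n)$ for every $n$. Suppose also that $(\lambda_n)$ lies in $(0,1)$ and that
\[
\lim_n\lambda_n=0,\qquad\sum_n\lambda_n=\infty,\qquad\sum_n|\lambda_n-\lambda_{n+\ell}|<\infty.
\]
Then $(u_n)$ converges strongly to the point of $F$ nearest to $u$.
\end{theorem}

We will not assume this theorem; it is recovered in Subsection~\ref{sec-obs}. Our only use of the inner product is in the next lemma.

\begin{lemma}\label{step}
Let $U:C\to C$ be nonexpansive, $\lambda\in[0,1]$, $y,z\in C$ and $x:=\lambda u+(1-\lambda)U(z)$. Then
\[
\|x-y\|^2\leq(1-\lambda)\|z-y\|^2+\lambda\big(E(y)-E(x)\big)+2b\,\|U(y)-y\|.
\]
\end{lemma}

\begin{proof}
Let $w:=U(z)$. Expanding the squares gives
\begin{equation}\label{identity}
\|x-y\|^2=(1-\lambda)\|w-y\|^2+\lambda\big(E(y)-(1-\lambda)E(w)\big).
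\end{equation}
Since $x-u=(1-\lambda)(w-u)$, we have $E(x)=(1-\lambda)^2E(w)\leq(1-\lambda)E(w)$. Since $U$ is nonexpansive, $\|w-y\|-\|z-y\|\leq\|U(y)-y\|$. Multiplying by $\|w-y\|+\|z-y\|$, which is at most $2b$, we get $\|w-y\|^2\leq\|z-y\|^2+2b\|U(y)-y\|$. Substitute both estimates in \eqref{identity}.
\end{proof}

Let us indicate how this is used. With $x:=u_n$ and $z:=u_{n-1}$, the lemma says that each step shrinks the squared distance to $y$ by the factor $1-\lambda_n$, up to two errors. The first error is harmless if $E(y)$ is not much larger than $E(u_n)$. The second accumulates from step to step. However, metastability concerns only finitely many steps, and we can choose $y=u_m$ so late that the total is still small. The next two lemmas deal with the accumulation of errors and with the choice of $m$.

It is convenient to measure the divergence of $\sum_n\lambda_n$ by a monotone function $\theta:\N\times\N^*\to\N$ such that
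\begin{equation}\label{theta}
\forall p\in\N\ \forall t\in\N^*\ \left(\theta(p,t)\geq p\ \wedge\ \prod_{n=p+1}^{\theta(p,t)}(1-\lambda_n)\leq\frac1t\right).
\end{equation}

\begin{lemma}\label{rec}
Assume \eqref{theta} and let $q\geq\theta(p,t)$. Let $B,\varepsilon,e_n,s_n$ be nonnegative reals with $s_p\leq B$ and
\[
s_n\leq(1-\lambda_n)s_{n-1}+\lambda_n\varepsilon+e_n\quad\text{for all }n\in[p+1,q].
\]
Then $s_q\leq B/t+\varepsilon+\sum_{n=p+1}^qe_n$.
\end{lemma}

\begin{proof}
The hypothesis reads $s_n-\varepsilon\leq(1-\lambda_n)(s_{n-1}-\varepsilon)+e_n$. By induction,
\[
s_q-\varepsilon\leq B\prod_{n=p+1}^q(1-\lambda_n)+\sum_{n=p+1}^qe_n,
\]
and the product is at most $1/t$.
\end{proof}

\begin{lemma}\label{select}
Let $(x_n)$ be a sequence in $C$, $h:\N\to\N$ be monotone, $K\in\N^*$ and $R:=b^2K$. There are $p\leq h^{(R)}(0)$ and $m\geq h(p)$ such that
\[
\forall n\geq p\ \left(E(x_m)\leq E(x_n)+\frac1K\right).
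\]
\end{lemma}

\begin{proof}
Let $p_j:=h^{(j)}(0)$. As $h$ is monotone, $p_0\leq p_1\leq\cdots\leq p_R$. If the lemma fails then, for each $j<R$ and each $m\geq p_{j+1}$, there is $n\geq p_j$ with $E(x_n)<E(x_m)-1/K$. Start with $m:=p_R$ and apply this for $j=R-1,\ldots,0$ in turn. We arrive at an index $n$ with $E(x_n)<b^2-R/K=0$, which is absurd.
\end{proof}

\section{The quantitative version of Bauschke's theorem}\label{sec-bauschke}

In this section, we assume that $\theta$ satisfies \eqref{theta} and that $\mu,\xi,\tau:\N\to\N$ are monotone functions such that, for all $k\in\N$,
\begin{gather}
\forall n\geq\mu(k)\ \left(\lambda_n\leq\frac1{k+1}\right),\qquad\quad
\sum_{n>\xi(k)}|\lambda_n-\lambda_{n+\ell}|\leq\frac1{k+1},\label{muxi}\\
\forall n\in\N\ \forall x\in C\ \left(\|x-S_n(x)\|\leq\frac1{\tau(k)+1}\ \to\ \forall i<\ell\ \left(\|x-T_i(x)\|\leq\frac1{k+1}\right)\right).\label{tau}
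\end{gather}
These conditions follow from the hypotheses of \cite[Theorem 6.10]{FLP}, as we check in Subsection~\ref{sec-compare}. We first show that late terms of the iteration are almost fixed. Define the monotone function
\begin{equation}\label{alpha}
\alpha(k):=\max\big\{\mu(2\ell bd),\ \theta\big(\xi(4bd),4bd\big)\big\},\quad\text{where }d:=\tau(k)+1.
\end{equation}

\begin{lemma}\label{asreg}
For all $k\in\N$, $q\geq\alpha(k)$ and $i<\ell$, we have $\|u_q-T_i(u_q)\|\leq\frac1{k+1}$.
\end{lemma}

\begin{proof}
Since $U_{n+\ell}=U_n$, for $n\geq1$ we have
\[
u_{n+\ell}-u_n=(1-\lambda_n)\big(U_n(u_{n-1+\ell})-U_n(u_{n-1})\big)+(\lambda_{n+\ell}-\lambda_n)\big(u-U_n(u_{n-1+\ell})\big).
\]
So $s_n:=\|u_{n+\ell}-u_n\|$ satisfies $s_n\leq(1-\lambda_n)s_{n-1}+b|\lambda_n-\lambda_{n+\ell}|$. Lemma~\ref{rec}, with $p:=\xi(4bd)$, $t:=4bd$, $B:=b$ and $\varepsilon:=0$, gives
\[
\|u_{q+\ell}-u_q\|\leq\frac1{4d}+\frac1{4d}=\frac1{2d}.
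\]
Also, $\|u_n-U_n(u_{n-1})\|\leq b\lambda_n$ by \eqref{iteration}. Using this for $n=q+1,\ldots,q+\ell$, together with the nonexpansiveness of the $U_n$, we get
\[
\|u_{q+\ell}-S_q(u_q)\|\leq b(\lambda_{q+1}+\cdots+\lambda_{q+\ell})\leq\frac1{2d}.
\]
Hence $\|u_q-S_q(u_q)\|\leq1/d$, and \eqref{tau} applies.
\end{proof}

We can now prove the main result. It requires neither the completeness of $X$ nor the closedness of $C$.

\begin{theorem}[Quantitative Bauschke]\label{main}
Let $(u_n)$ be the iteration \eqref{iteration} and assume \eqref{theta}, \eqref{muxi} and \eqref{tau}. Then, for all $k\in\N$ and every monotone $f:\N\to\N$,
\[
\exists N\leq\Phi(k,f)\ \forall i,j\in[N,f(N)]\ \left(\|u_i-u_j\|<\frac1{k+1}\right),
\]
where $\Phi(k,f):=\sigma\big(h^{(R)}(0)\big)$, with $\alpha$ given by \eqref{alpha} and
\[
K:=12(k+1)^2,\qquad R:=b^2K,\qquad\sigma(p):=\theta(p,R),\qquad h(p):=\alpha\big(2bKf(\sigma(p))\big).
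\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{select} to the sequence $(u_n)$ and the monotone function $h$ to get $p$ and $m$. Let $N:=\sigma(p)$ and $y:=u_m$. Then $N\leq\Phi(k,f)$, and $E(y)-E(u_n)\leq1/K$ for all $n\geq p$. Since $m\geq\alpha(2bKf(N))$, Lemma~\ref{asreg} gives
\[
\|U_n(y)-y\|\leq\delta:=\frac1{2bKf(N)+1}\quad\text{for all }n\in\N.
\]
By Lemma~\ref{step}, the numbers $s_n:=\|u_n-y\|^2$ therefore satisfy
\[
s_n\leq(1-\lambda_n)s_{n-1}+\frac{\lambda_n}K+2b\delta\quad\text{for all }n>p.
\]
For $q\in[N,f(N)]$, Lemma~\ref{rec} with $t:=R$ and $B:=b^2$ yields
\[
\|u_q-y\|^2\leq\frac{b^2}R+\frac1K+2b\delta f(N)<\frac3K=\frac1{4(k+1)^2}.
\]
The result follows by the triangle inequality.
\end{proof}

\subsection{Comparison with the earlier bound}\label{sec-compare}

In \cite[Theorem 6.10]{FLP}, $X$ is a Hilbert space, $C$ is closed and $(\lambda_n)$ lies in $(0,1)$. The authors assume \eqref{muxi}, and \eqref{tau} with a strict inequality in its conclusion. In place of $\theta$, they assume a monotone $\nu:\N\to\N$ with $\sum_{n=0}^{\nu(k)}\lambda_n\geq k$ for all $k$. In this situation
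\begin{equation}\label{nutheta}
\theta(p,t):=\nu\big(p+1+\lceil\ln t\rceil\big)
\end{equation}
satisfies \eqref{theta}. Indeed, $\lambda_n<1$ gives $\nu(k)\geq k$ and $\sum_{n=p+1}^{\theta(p,t)}\lambda_n\geq\ln t$, and $1-\lambda_n\leq\exp(-\lambda_n)$.

Fix $k$ and $f$. After unfolding the definitions, the bound of that theorem is
\begin{equation}\label{old}
\phi_b(k,f)=\sigma'\Big(\widehat\alpha\big(c(\omega^{(r)}(0))\big)\Big),
\end{equation}
where
\begin{align*}
r&=96^2b^4(k+1)^4+b^2,\\
c(m)&=36b(m+1)^2+2,\\
\sigma'(m)&=\nu\big(\max\{m,\mu(24b^2(k+1)^2)\}+1+\lceil\ln(12b^2(k+1)^2)\rceil\big),\\
\widehat\alpha(m)&=\max\big\{\mu(2\ell bd),\ \nu\big(\xi(4bd)+1+\ell+\lceil\ln(4bd)\rceil\big)\big\}\quad\text{with }d=\tau(m)+1,\\
\overline f(m)&=36b(k+1)^2\big(f(\sigma'(m))+1\big)-1,\\
\omega(m)&=\max\big\{\overline f(\widehat\alpha(c(m))),\ 96b(k+1)^2,\ 12b(m+1)^2\big\}+1.
\end{align*}

\begin{corollary}\label{compare}
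With $\theta$ given by \eqref{nutheta}, we have $\Phi(k,f)\leq\phi_b(k,f)$. Thus Theorem~\ref{main} implies \cite[Theorem 6.10]{FLP} exactly as stated there.
\end{corollary}

\begin{proof}
All the functions involved are monotone. By inspection, $\sigma\leq\sigma'$, $\alpha\leq\widehat\alpha$ and $c(m)\geq m$. Also, $2bKf(\sigma(p))=24b(k+1)^2f(\sigma(p))\leq\overline f(p)$. Therefore
\[
h(\widehat\alpha(m))\leq\widehat\alpha\big(\overline f(\widehat\alpha(m))\big)\leq\widehat\alpha(\omega(m)),
\]
and induction gives $h^{(j)}(0)\leq\widehat\alpha(\omega^{(j)}(0))$ for all $j$. As $R\leq r$, we get $h^{(R)}(0)\leq\widehat\alpha(c(\omega^{(r)}(0)))$. Now apply $\sigma\leq\sigma'$.
\end{proof}

\section{The theorems of Wittmann and Browder}\label{sec-wb}

We now derive the other two rates of \cite{FLP}.

\subsection{Wittmann's theorem}

\begin{theorem}[Quantitative Wittmann]
Let $\ell=1$ and $\lambda_n=\frac1{n+1}$. Then $(u_n)$ satisfies \eqref{meta} with $\Phi(k,f):=R\,\big(h^{(R)}(0)+1\big)$, where
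\[
R:=12b^2(k+1)^2,\qquad h(p):=\alpha\big(24b(k+1)^2f(R(p+1))\big),\qquad\alpha(m):=16b^2(m+1)^2+4b(m+1).
\]
This bound is at most that of \cite[Theorem 5.7]{FLP}.
\end{theorem}

\begin{proof}
Since $\prod_{n=p+1}^q(1-\lambda_n)=\frac{p+1}{q+1}$, we can apply Theorem~\ref{main} with $\theta(p,t):=t(p+1)$ and with the identity function for $\mu$, $\xi$ and $\tau$. The bound of \cite[Theorem 5.7]{FLP} has the form \eqref{old}, now with $c(m)=12b(m+1)^2$, $\widehat\alpha(m)=16b^2(m+1)^2+8b(m+1)$ and
\[
\sigma'(m)=\exp\big(\max\{m,24b^2(k+1)^2\}+1+\lceil\ln R\rceil\big),
\]
rounded to an integer in either direction. As $\sigma(p)=R(p+1)\leq\sigma'(p)$ and $\alpha\leq\widehat\alpha$, the proof of Corollary~\ref{compare} applies unchanged.
\end{proof}

\subsection{Browder's theorem}

Let $U:C\to C$ be nonexpansive and suppose that the points $z_n\in C$ satisfy
\[
z_n=\frac1{n+1}\,u+\Big(1-\frac1{n+1}\Big)U(z_n).
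\]
If $X$ is complete and $C$ is closed, such points exist by Banach's fixed point theorem. Lemma~\ref{step} with $x=z=z_n$ gives, for every $y\in C$,
\begin{equation}\label{resolvent}
\|z_n-y\|^2\leq E(y)-E(z_n)+2b(n+1)\|U(y)-y\|.
\end{equation}
Since $\|U(z_m)-z_m\|\leq\frac b{m+1}$, we have in particular
\begin{equation}\label{resolvent2}
\|z_n-z_m\|^2\leq E(z_m)-E(z_n)+2b^2\,\frac{n+1}{m+1}.
\end{equation}

\begin{theorem}[Quantitative Browder]\label{browder}
The sequence $(z_n)$ satisfies \eqref{meta} with $\Phi(k,f):=h^{(b^2K)}(0)$, where $K:=8(k+1)^2$ and $h(p):=2b^2K(f(p)+1)$. This bound is at most that of \cite[Theorem 5.3]{FLP}.
\end{theorem}

\begin{proof}
Take $p$ and $m$ from Lemma~\ref{select} and let $N:=p$. For $n\in[N,f(N)]$, inequality \eqref{resolvent2} gives $\|z_n-z_m\|^2<\frac2K=\frac1{4(k+1)^2}$, and \eqref{meta} follows.

The bound of \cite[Theorem 5.3]{FLP} is $c(g^{(r)}(0))$, where now $r=64b^4(k+1)^4+b^2$, $c(m)=12b^2(m+1)^2+b$ and $g(m)=\max\{8b(f(c(m))+1)(k+1)^2,\,12b(m+1)^2\}+1$. We have $h(c(m))\leq2b\,g(m)\leq c(g(m))$. Hence $h^{(j)}(0)\leq c(g^{(j)}(0))$ for all $j$, by induction. It remains to note that $b^2K\leq r$.
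\end{proof}

We include this theorem for completeness only. For the resolvents alone, Halpern's argument is equally short and yields a better bound \cite[Theorem 4.2]{Koh11}.

\subsection{Observations}\label{sec-obs}

\subsubsection{The classical statements}

Let $X$ be complete and $C$ closed. By Theorem~\ref{browder}, $(z_n)$ converges to some $z\in C$, and $U(z)=z$. For $y\in Fix(U)$, inequality \eqref{resolvent} gives $\|z-y\|^2\leq E(y)-E(z)$. So $z$ is the unique fixed point nearest to $u$. This is Browder's theorem.

Theorem~\ref{classical} needs one more step, because a modulus $\tau$ is not among its hypotheses. Here we do use the resolvents, in the spirit of \cite{ST97}. By the previous paragraph, $F=Fix(S_0)$ has a unique point $z$ nearest to $u$. Moduli $\theta$, $\mu$ and $\xi$ exist, so the proof of Lemma~\ref{asreg}, with $d\in\N^*$ arbitrary, shows that $\|u_n-S_n(u_n)\|\to0$. Choose a subsequence along which $E(u_n)$ tends to $L:=\liminf_nE(u_n)$ and $S_n$ is one and the same mapping $U$. Letting $y$ run through this subsequence in \eqref{resolvent}, we get $E(z_n)\leq L$ for every $n$. Since $Fix(U)=F$, we have $z_n\to z$, whence $E(z)\leq L$. Given $\varepsilon>0$, it follows that $E(z)-E(u_n)\leq\varepsilon$ for all large $n$. Lemma~\ref{step} with $y:=z$ and Lemma~\ref{rec} with $e_n:=0$ now give $\limsup_n\|u_n-z\|^2\leq\varepsilon$. Thus $u_n\to z$.

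\subsubsection{The Heine/Borel principles are not needed}

Theorem 2.3 of \cite{FLP} states that the Cauchy property of $(z_n)$ is provable in $\Br^+$. This theory adds bounded choice and bounded collection (the Heine/Borel principles) to a base theory $\Br$, which has unrestricted induction and axioms for $X$, $C$, $U$, the anchor and $(z_n)$. The base theory already suffices. Inequality \eqref{resolvent2} is a direct computation from its axioms. Given $k$, let $K:=8(k+1)^2$. We claim that
\[
\exists p\ \forall M\ \exists m\geq M\ \forall n\geq p\ \left(E(z_m)\leq E(z_n)+\frac1K\right).
\]
Otherwise, induction on $j$ shows that $E(z_m)\geq j/K$ for all sufficiently large $m$, which is absurd for $j=b^2K+1$. Given $i,j\geq p$, take such an $m$ with $m\geq2b^2K(\max\{i,j\}+1)$. Then \eqref{resolvent2} gives $\|z_i-z_j\|<\frac1{k+1}$. The proof of Theorem~\ref{browder} likewise uses only \eqref{resolvent2} and induction, so it supplies the closed term whose existence is asserted in \cite[Corollary 2.4]{FLP}. The general metatheorems stated in \cite{FLP} are a separate matter: we neither use nor reprove them.

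\section{Coda}

The proof of Theorem~\ref{main} makes little use of the linear structure. It needs \eqref{identity} only as an upper bound, and otherwise only the convexity of the metric and the formula for distances along a segment. These hold in every CAT(0) space (see \cite[Section 2]{KL12}). Theorem~\ref{main} is therefore valid, with the same bound, for bounded convex subsets of CAT(0) spaces.

\end{document}
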